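\documentclass{article}

\usepackage{amsmath, amssymb, mathrsfs, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bw}{\bigwedge}
\newcommand{\bv}{\bigvee}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{A first order criterion for complete representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete representation of a poset is an embedding into a powerset that turns every existing meet into an intersection and every existing join into a union. A Boolean algebra has one if and only if it is atomic. For lattices the property is known not to be elementary, and no substitute for atomicity has been available. We show that a lattice with fewer than $2^{\aleph_0}$ elements is completely representable if and only if it is infinitely distributive and each of its non-trivial intervals is the union of a proper principal filter and a proper principal ideal. This condition is a single first order sentence, and it axiomatizes the elementary closure of the class of all completely representable lattices. The result is sharp. It fails in cardinality $2^{\aleph_0}$, and if we pass to semilattices, or ask only that joins and finite meets be preserved, then the countable representable structures form a complete analytic set. We also determine exactly when the class of $(\alpha,\beta)$-representable posets is pseudoelementary.
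\end{abstract}

\section{Introduction}

Every distributive lattice is isomorphic to a lattice of sets, but the usual representation by prime filters respects only finite meets and joins. Infinite meets and joins, which in algebraic logic interpret the quantifiers, are in general lost. Results such as the Rasiowa--Sikorski lemma allow countably many of them to be kept, but even a countable lattice can have continuum many. We are concerned with keeping them all.

\begin{definition}[Complete representation]
A map between posets is \emph{complete} if it preserves all existing meets and joins. A \emph{complete representation} of a poset $P$ is a complete order embedding $P\to\wp(X)$ for some set $X$.
\end{definition}

In two classical cases it is known exactly when such a representation exists.

\begin{theorem}\label{T;classical}
A Boolean algebra is completely representable if and only if it is atomic \cite{Abi71,HirHod97}. A complete lattice is completely representable if and only if each of its elements is a join of completely join-prime elements \cite{Ran52}.
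\end{theorem}

Egrot and Hirsch \cite{EgrHir12} looked for a corresponding result for distributive lattices, and Egrot \cite{Egr16} extended the investigation to posets. Neither criterion in theorem \ref{T;classical} is necessary in general. The chain $[0,1]\cap\Q$ has no atoms and no completely join-prime elements, yet its irrational cuts give it a complete representation. Moreover, it is elementarily equivalent to $[0,1]$, which has none, so complete representability is not an elementary property of lattices \cite[theorem 3.2]{EgrHir12}. On this basis it is remarked in \cite{Egr17} that the Boolean theorem has no simple counterpart. The positive result of \cite{EgrHir12,Egr16} is that the completely representable lattices and posets form pseudoelementary classes. The axioms showing this assert, in a larger language, that the filters making up a representation exist, so they do not tell us which lattices have those filters.

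We show that the Boolean theorem does have a simple counterpart for lattices, and that the real unit interval is the only obstruction to it. Two conditions are involved.

\begin{definition}[Infinite distributivity]
A lattice is \emph{infinitely distributive} if, for every element $y$, we have $y\wedge\bv X=\bv_{x\in X}(y\wedge x)$ whenever $\bv X$ exists, and $y\vee\bw X=\bw_{x\in X}(y\vee x)$ whenever $\bw X$ exists.
\end{definition}

\begin{definition}[Splitting an interval]
By an \emph{interval} of a lattice we always mean a set $[u,v]$ with $u<v$. A pair $(c,d)$ \emph{splits} $[u,v]$ if $u<c\leq v$ and $u\leq d<v$, and every $x\in[u,v]$ satisfies $c\leq x$ or $x\leq d$. If there is such a pair we say the interval \emph{splits}.
\end{definition}

\begin{theorem}\label{T;intro}
A lattice of cardinality less than $2^{\aleph_0}$ is completely representable if and only if it is infinitely distributive and all its intervals split. This condition is expressed by a single first order sentence, and a lattice of any cardinality satisfies it if and only if it is elementarily equivalent to a completely representable lattice.
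\end{theorem}

The bound on cardinality is used only to ensure that there is no complete map from the lattice \emph{onto} $[0,1]$.

\begin{example}[Splitting generalizes atomicity]\label{E;Boolean}
Suppose $(c,d)$ splits an interval $[0,a]$ of a Boolean algebra. If $c$ were the join of two strictly smaller elements then both would lie below $d$, so $c\leq d$. But $a\wedge\neg d$ is not below $d$, so it is above $c$, and we would get $c=0$. Thus $c$ is an atom. Conversely, an atom and its relative complement split $[0,a]$. Every interval is isomorphic to one of this form, and Boolean algebras are infinitely distributive, so for them our condition is atomicity.
\end{example}

The ingredients have a history. Funayama \cite{Fun59} showed that the infinitely distributive lattices are those with a complete embedding into a complete Boolean algebra (see also \cite{BezHol26,Rab70}). Splitting is a local version of a condition of Raney \cite{Ran60}, who showed that a \emph{complete} lattice is completely distributive if and only if, whenever $a\not\leq b$, it is the union of a principal filter omitting $b$ and a principal ideal omitting $a$. Gierz and Stralka \cite{GieStr85,GieStr87} studied the distributive lattices that have a completely distributive essential extension, by means of a separation property of the Zariski topology. Our construction of maps into $[0,1]$ is a dyadic argument of Urysohn type, and it and the resulting embedding theorem belong to this circle of ideas (compare \cite[chapter IV]{GHK03}). As far as we know, the consequences for representations by sets and for their axiomatization are new, as are the results showing how far these consequences extend. Note that theorem \ref{T;intro} cannot be obtained by applying Raney's theorems to the MacNeille completion.

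\begin{example}[The global condition is not necessary]
The lattice $\Z\times\Z$ is completely representable, by sending $(m,n)$ to the disjoint union of the down-sets of $m$ and $n$. It is not the union of any principal filter and principal ideal. Its MacNeille completion, which just adds a top and a bottom, is not even infinitely distributive, as $\bv_n(n,0)$ is the top while $(0,1)\wedge(n,0)\leq(0,0)$ for all $n$.
\end{example}

Section \ref{S;filters} recalls the description of representations by filters. In section \ref{S;lattices} we prove theorem \ref{T;intro} and apply it to Heyting algebras and modal operators. In section \ref{S;semi} we show that nothing of the kind is possible for semilattices, or for lattice representations preserving only joins and finite meets, since in both cases the countable representable structures form a complete analytic set. Finally, in section \ref{S;large} we show that no infinitary sentence characterizes the completely representable lattices of all cardinalities, and we settle the questions of pseudoelementarity left open in \cite{Egr17}.

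\section{Representations and filters}\label{S;filters}

We regard a bottom element as the empty join and a top element as the empty meet, so complete maps preserve them when they exist. Lattices are not assumed to be bounded. A \emph{join-complete representation} of a lattice is an embedding into a powerset that preserves existing finite meets and all existing joins.

\begin{definition}[$C$-filter]
Let $F$ be an up-set of a poset $P$. We say $F$ is \emph{complete} if it contains every existing meet of a subset of $F$, and \emph{completely prime} if it intersects every set whose join exists and lies in $F$. If it is both we call it a \emph{$C$-filter}. A \emph{filter} of a lattice is a non-empty up-set closed under binary meets. A family of up-sets is \emph{separating} if whenever $a\not\leq b$ some member contains $a$ but not $b$.
\end{definition}

\begin{theorem}[{\cite[theorem 2.7]{Egr16}, \cite[section 2]{EgrHir12}}]\label{T;rep}
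A poset is completely representable if and only if its $C$-filters are separating. A lattice has a join-complete representation if and only if its completely prime filters are separating. In each case a representation is obtained by sending $a$ to the set of all such filters containing $a$.
\end{theorem}

The definitions above quantify over subsets, but they can be checked one element at a time. This observation underlies the pseudoelementarity proofs in \cite{EgrHir12,Egr16}.

\begin{lemma}\label{L;local}
Let $F$ be an up-set of a poset $P$.
\begin{enumerate}
\item $F$ is completely prime if and only if, for every $a\in F$, the set $\{x\leq a:x\notin F\}$ has an upper bound $d$ with $a\not\leq d$. If $P$ has binary meets we can take $d<a$.
\item $F$ is complete if and only if, for every $b\notin F$, the set $\{x\geq b:x\in F\}$ has a lower bound $c$ with $c\not\leq b$.
\end{enumerate}
\end{lemma}
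\begin{proof}
Let $Y=\{x\leq a:x\notin F\}$. Since $a$ is an upper bound for $Y$, the condition in part 1 says that $a$ is not the join of $Y$. This is certainly so if $F$ is completely prime. Conversely, if $a=\bv X$ with $X\cap F=\emptyset$ then $X\subseteq Y$, so $a=\bv Y$. When binary meets exist we can replace $d$ with $d\wedge a$. Part 2 is dual.
\end{proof}

\section{Complete representations for lattices}\label{S;lattices}

Let $\theta$ be the conjunction of the following three sentences.
\begin{enumerate}
\item[(J)] Whenever $u<v\leq a$ there is $d<a$ such that every $x\leq a$ with $x\wedge v\leq u$ satisfies $x\leq d$.
\item[(M)] Whenever $b\leq u<v$ there is $c>b$ such that every $x\geq b$ with $v\leq x\vee u$ satisfies $c\leq x$.
\item[(S)] Whenever $u<v$ there are $c$ and $d$ such that $(c,d)$ splits $[u,v]$.
\end{enumerate}
Then $\theta$ is equivalent to a first order sentence with quantifier prefix of the form $\forall\exists\forall$.

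\begin{lemma}\label{L;sentence}
A lattice satisfies $\theta$ if and only if it is infinitely distributive and all its intervals split.
\end{lemma}
\begin{proof}
By duality it suffices to show that (J) holds if and only if binary meets distribute over existing joins. Suppose they do, let $u<v\leq a$, and let $Y=\{x\leq a:x\wedge v\leq u\}$. If $a=\bv Y$ then $v=v\wedge a=\bv_{x\in Y}(v\wedge x)\leq u$, which is false. So $Y$ has an upper bound that is not above $a$, and its meet with $a$ is the required $d$.

Conversely, assume (J), let $a=\bv X$, and let $v=y\wedge a$. Then $v$ is an upper bound for $\{y\wedge x:x\in X\}$. If it is not the least then there is an upper bound $u<v$. Every $x\in X$ satisfies $x\wedge v=x\wedge y\leq u$, so (J) gives an upper bound $d<a$ for $X$, a contradiction.
\end{proof}

Splitting concerns only the elements inside an interval. The next definition lets us compare an interval with any element of the lattice.

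\begin{definition}[Filling and missing]
An element $x$ \emph{fills} the interval $[u,v]$ if $v\leq x\vee u$, and \emph{misses} it if $x\wedge v\leq u$.
\end{definition}

\begin{lemma}\label{L;fill}
Let $I=[u,v]$ be an interval of an infinitely distributive lattice $L$.
\begin{enumerate}
\item No element both fills and misses $I$.
\item An element that fills $I$ fills every subinterval of $I$, and an element that misses $I$ misses every subinterval of $I$.
\item The elements missing $I$ form a down-set closed under existing joins, and those filling $I$ form an up-set closed under existing meets.
\item If $(c,d)$ splits $I$ then every $x\in L$ fills $[u,c]$ or misses $[d,v]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ fills and misses $I$ then $v=v\wedge(x\vee u)=(v\wedge x)\vee u=u$, which proves part 1. Part 2 is immediate, and part 3 follows from the two infinite distributive laws. For part 4 let $y=(x\wedge v)\vee u$, so $y\in I$. If $c\leq y$ then $c\leq x\vee u$, and if $y\leq d$ then $x\wedge v\leq d$.
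\end{proof}

\begin{proposition}\label{P;Urysohn}
Let $L$ be a lattice satisfying $\theta$, and let $a\not\leq b$ in $L$. Then there is a complete map $h\colon L\to[0,1]$ with $h(a)=1$ and $h(b)=0$.
\end{proposition}
\begin{proof}
We choose an interval $I_s$ of $L$ for every finite binary string $s$. For the empty string we take $[a\wedge b,a]$. Given $I_s=[u,v]$ we choose a pair $(c,d)$ splitting it and put
\[I_{s0}=[u,c],\qquad I_{s1}=[d,v].\]
These are subintervals of $I_s$ (they may overlap, or even equal $I_s$). Let $[\ell_s,r_s]\subseteq[0,1]$ be the usual dyadic interval coded by $s$, so that the empty string codes $[0,1]$, and $s0$ and $s1$ code the left and right halves of $[\ell_s,r_s]$. Define
\[h(x)=\sup\{\ell_t: x\text{ does not miss }I_t\},\]
where $\sup\emptyset=0$. This map is order preserving by lemma \ref{L;fill}(3). We claim that for all $x$ and $s$
\begin{align}
h(x)<\ell_s&\implies x\text{ misses }I_s,\label{E;miss}\\
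h(x)>r_s&\implies x\text{ fills }I_s.\label{E;fill}
\end{align}
The first implication comes from the definition of $h$. For the second, choose $t$ with $\ell_t>r_s$ such that $x$ does not miss $I_t$. The dyadic interval of $s$ lies strictly to the left of that of $t$, so there is a string $w$ such that $s$ extends $w0$ and $t$ extends $w1$. By lemma \ref{L;fill}(2), $x$ does not miss $I_{w1}$. By lemma \ref{L;fill}(4) it fills $I_{w0}$, and so it fills $I_s$.

Now let $x=\bv X$. Clearly $\sup h[X]\leq h(x)$. If the inequality is strict then there is $s$ with
\[\sup h[X]<\ell_s<r_s<h(x).\]
By \eqref{E;miss} every member of $X$ misses $I_s$, so $x$ misses $I_s$ by lemma \ref{L;fill}(3). But $x$ fills $I_s$ by \eqref{E;fill}, contradicting lemma \ref{L;fill}(1). So $h$ preserves joins. Similarly, if $x=\bw X$ and $h(x)<\ell_s<r_s<\inf h[X]$, then every member of $X$ fills $I_s$, so $x$ fills $I_s$, while $x$ misses $I_s$ by \eqref{E;miss}. So $h$ preserves meets.

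Finally, $a$ fills $[a\wedge b,a]$ and $b$ misses it. So $a$ misses no $I_t$ and $b$ misses every $I_t$, which gives $h(a)=1$ and $h(b)=0$.
\end{proof}

There are two situations in which we can extract a $C$-filter from this map.

\begin{proposition}\label{P;sets}
Let $L$ be a lattice satisfying $\theta$. Then $L$ is completely representable if either of the following holds:
\begin{enumerate}
\item there is no complete map from $L$ onto $[0,1]$,
\item $L$ is $\omega_1$-saturated.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a\not\leq b$, and take $h$ and the intervals $I_s$ from the proof of proposition \ref{P;Urysohn}. By theorem \ref{T;rep} it suffices to find a $C$-filter containing $a$ but not $b$.

In the first case choose $r\in[0,1]\setminus h[L]$. Then $0<r<1$, and we let
\[F=\{x:h(x)>r\}=\{x:h(x)\geq r\}.\]
As $h$ is complete, the first description shows that $F$ is completely prime and the second shows that it is complete. It contains $a$ but not $b$.

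In the second case let $F=\{x:h(x)=1\}$. This is a complete up-set containing $a$ but not $b$. To see that it is completely prime, let $p\in F$, write $s_n$ for the string $1^n0$, and consider the following conditions on an element $d$:
\begin{itemize}
\item $d<p$,
\item for each $n<\omega$, every $x\leq p$ that misses $I_{s_n}$ satisfies $x\leq d$.
\end{itemize}
These are first order conditions with countably many parameters. For any $\rho<1$ the set $\{x\leq p:h(x)\leq\rho\}$ does not have join $p$, as $h$ is complete, so it has an upper bound $d<p$. By \eqref{E;fill} and lemma \ref{L;fill}(1), an element $x$ that misses $I_{s_n}$ has $h(x)\leq r_{s_n}<1$. So any finitely many of the conditions can be satisfied, and by saturation some $d$ satisfies them all. Since $\ell_{s_n}=1-2^{-n}$, every $x\notin F$ misses some $I_{s_n}$ by \eqref{E;miss}. Thus $d$ is an upper bound for $\{x\leq p:x\notin F\}$, and lemma \ref{L;local} applies.
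\end{proof}

For the converse we use Raney's theorem that every completely distributive complete lattice has a complete embedding into a product of complete chains \cite{Ran53}.

\begin{theorem}\label{T;main}
For a lattice $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is infinitely distributive and all its intervals split, that is, $L\models\theta$,
\item $L$ has a complete embedding into a power of $[0,1]$,
\item $L$ has a complete embedding into a completely distributive complete lattice,
\item every ultrapower of $L$ over a non-principal ultrafilter on $\omega$ is completely representable,
\item $L$ is elementarily equivalent to a completely representable lattice.
\end{enumerate}
If there is no complete map from $L$ onto $[0,1]$, and in particular if $|L|<2^{\aleph_0}$, these conditions hold if and only if $L$ is completely representable.
\end{theorem}
\begin{proof}
\mbox{}
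\begin{enumerate}
\item[]$1.\Rightarrow 2.$ Take the product of the maps given by proposition \ref{P;Urysohn}.

\item[]$2.\Rightarrow 3.$ Powers of $[0,1]$ are complete and completely distributive.

\item[]$3.\Rightarrow 1.$ Let $e$ be the embedding. If $\bv X$ exists in $L$ and $u$ is an upper bound for $\{y\wedge x:x\in X\}$, then $e(y\wedge\bv X)=\bv_{x\in X}e(y\wedge x)\leq e(u)$, so $y\wedge\bv X\leq u$. This and its dual show that $L$ is infinitely distributive.

Now let $u<v$. By Raney's theorem there is a complete map $h$ from $L$ to a complete chain with $h(u)<h(v)$. If some element of the chain lies strictly between $h(u)$ and $h(v)$, let $p$ and $q$ both be that element. Otherwise let $p=h(u)$ and $q=h(v)$. In either case $[u,v]$ is the union of
\[A=\{x\in[u,v]:h(x)\leq p\}\quad\text{and}\quad B=\{x\in[u,v]:h(x)\geq q\}.\]
Since $p<h(v)$, the set $A$ does not have join $v$, so it has an upper bound $d<v$, and $u\leq d$ because $u\in A$. Dually $B$ has a lower bound $c$ with $u<c\leq v$. Then $(c,d)$ splits $[u,v]$.

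\item[]$1.\Rightarrow 4.$ Such an ultrapower satisfies $\theta$ by \L o\'s' theorem, and it is $\omega_1$-saturated \cite[theorem 6.1.1]{ChaKei90}. Apply proposition \ref{P;sets}(2).

\item[]$4.\Rightarrow 5.$ This follows from \L o\'s' theorem.

\item[]$5.\Rightarrow 1.$ A completely representable lattice satisfies condition 3, and so it satisfies $\theta$, which is first order.
\end{enumerate}
The last statement follows from proposition \ref{P;sets}(1) and condition 5.
\end{proof}

This proves theorem \ref{T;intro}, and $[0,1]$ shows that its cardinal bound is the best possible.

\begin{corollary}
The smallest elementary class containing the completely representable lattices is axiomatized by the lattice axioms and $\theta$. In particular it is finitely axiomatizable, and its countable members are all completely representable.
\end{corollary}

\begin{example}[The three axioms are independent]\label{E;K}
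For an infinite cardinal $\kappa$ let $K_\kappa$ be the distributive lattice obtained by adding a top element $\top$ to the product order $\kappa\times\{0,1\}$. In $K_\omega$ every meet reduces to a finite meet, so (M) holds. The finite intervals split, being finite distributive lattices, and $[(n,i),\top]$ is split by $((n+1,i),(n,1))$, so (S) holds. However $\top=\bv_n(n,0)$ while $(0,1)\wedge(n,0)=(0,0)$ for all $n$, so (J) fails. In the order dual only (M) fails, and by example \ref{E;Boolean} only (S) fails in a non-trivial atomless Boolean algebra.
\end{example}

In logic one usually needs further operations to be represented too. For Heyting implication and unary modal operators this places no further demands on the lattice.

\begin{proposition}\label{P;Kripke}
Let $L$ be a completely representable bounded lattice, let $X$ be its set of $C$-filters, and let $F\in X$.
\begin{enumerate}
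\item If $L$ is a Heyting algebra then $a\to b\in F$ if and only if every $G\in X$ with $F\subseteq G$ and $a\in G$ contains $b$.
\item If $\Diamond\colon L\to L$ preserves existing joins then $\Diamond a\in F$ if and only if there is $G\in X$ with $a\in G$ and $\Diamond[G]\subseteq F$.
\end{enumerate}
\end{proposition}
\begin{proof}
In part 1 the forward direction is clear, so suppose $a\to b\notin F$. By lemma \ref{L;local} the set $\{x\in F:x\geq a\to b\}$ has a lower bound $c\not\leq a\to b$. Then $c\wedge a\not\leq b$, so some $G\in X$ contains $c\wedge a$, and hence $a$, but not $b$. For each $x\in F$ we have $c\leq x\vee(a\to b)$, so $c\wedge a\leq x\vee b$. Thus $x\vee b\in G$, and so $x\in G$. This shows that $F\subseteq G$.

In part 2 the backward direction is clear, so suppose $\Diamond a\in F$. The set $\{x\leq a:\Diamond x\notin F\}$ does not have join $a$, so it has an upper bound $d<a$. Choose $G\in X$ containing $a$ but not $d$. If $x\in G$ then $x\wedge a\not\leq d$, so $\Diamond(x\wedge a)\in F$, and so $\Diamond x\in F$.
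\end{proof}

\begin{corollary}
A Heyting algebra of cardinality less than $2^{\aleph_0}$ has a complete Heyting embedding into the algebra of up-sets of a poset if and only if it satisfies \textup{(M)} and \textup{(S)}.
\end{corollary}
\begin{proof}
Such an embedding is a complete representation, so the axioms are necessary. In a Heyting algebra binary meets distribute over existing joins, so (J) is automatic. Thus (M) and (S) give complete representability by theorem \ref{T;main}. By proposition \ref{P;Kripke}(1), the representation of theorem \ref{T;rep} is then a Heyting embedding into the up-sets of $(X,\subseteq)$.
\end{proof}

\section{Semilattices and join-complete representations}\label{S;semi}

Theorem \ref{T;main} assumes both lattice operations, and it concerns representations that are complete on both sides. In this section we show that if either feature is dropped then representability of countable structures is as complicated as its definition permits.

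By a \emph{tree} we mean a subset of $\omega^{<\omega}$ that is closed under initial segments and contains all sequences of length at most $1$. From each tree $T$ we build a lattice $L(T)$. Informally, $L(T)$ has a copy of itself attached at every node of $T$, so that an infinite branch of $T$, if there is one, can be used in every part of the lattice.

We treat the nodes of $T$ as the letters of an alphabet. Let $\Omega=T^\omega$ be the set of infinite words, with the product of the discrete topologies. This space has no isolated points. For a finite word $w$ and $U\subseteq\Omega$ we write
\[wU=\{wz:z\in U\},\qquad [w]=w\Omega,\qquad U_w=\{z\in\Omega:wz\in U\}.\]
We identify a node with the corresponding word of one letter. A \emph{cone} is a set of the form $\{t\in T:s\subseteq t\}$ with $s\in T$. Any two cones are nested or disjoint, so the finite unions of cones (including the empty union) are closed under binary unions and intersections.

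\begin{definition}[$L(T)$]\label{D;LT}
Let $L_0=\{\emptyset,\Omega\}$. Let $L_{n+1}$ consist of the sets $U\subseteq\Omega$ such that $U_s\in L_n$ for all $s\in T$, and such that for some finite union of cones $R$,
\begin{enumerate}
\item $U_s=\emptyset$ for all $s\in T\setminus R$,
\item $U_s=\Omega$ for all but finitely many $s\in R$.
\end{enumerate}
Define $L(T)=\bigcup_{n<\omega}L_n$, ordered by inclusion.
\end{definition}

By induction on $n$ we see that $L_n\subseteq L_{n+1}$, that $L_n$ is countable and closed under binary unions and intersections, and that membership of a word in a set from $L_n$ depends only on its first $n$ letters. So $L(T)$ is a countable bounded distributive lattice of clopen sets. Clearly $U_w\in L(T)$ whenever $U\in L(T)$. For each $s\in T$ the lattice contains
\[V^s=\{z\in\Omega:\text{the first letter of $z$ is a node extending $s$}\}.\]
It is also closed under the maps
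\[e_w(U)=(\Omega\setminus[w])\cup wU.\]
For a word of one letter this follows by taking $R=T$, and in general $e_{sw}=e_s\circ e_w$. In particular $\Omega\setminus[w]=e_w(\emptyset)\in L(T)$ for every finite word $w$.

\begin{proposition}\label{P;tree}
$L(T)$ has a join-complete representation if and only if $T$ has an infinite branch.
\end{proposition}
\begin{proof}
Suppose $s_0\subset s_1\subset\ldots$ is an infinite branch. For each finite word $w$ let
\[F_w=\{U\in L(T):U\cap[ws_n]\neq\emptyset\text{ for some }n\}.\]
Let $U\in F_w$, and let $R$ be a union of cones associated with $U_w$ by definition \ref{D;LT}. Some $s_n$ lies in $R$, and hence so do all later nodes of the branch. It follows that $[ws_m]\subseteq U$ for all sufficiently large $m$. This shows that $F_w$ is a filter. Moreover, for such an $m$ the set $\Omega\setminus[ws_m]$ includes every member of $L(T)\setminus F_w$ but does not include $U$. So $F_w$ is completely prime by lemma \ref{L;local}. If $U\not\subseteq U'$ then the non-empty open set $U\setminus U'$ includes some $[w]$, and $F_w$ contains $U$ but not $U'$. By theorem \ref{T;rep} there is a join-complete representation.

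Conversely, suppose $T$ has no infinite branch. We show that $L(T)$ has no completely prime filter at all. Suppose $F$ is one, and note that a union of members of $L(T)$ that belongs to $L(T)$ is their join. We claim that if $\Omega\setminus[w]\notin F$ then $\Omega\setminus[ws]\notin F$ for some $s\in T$.

Suppose the claim fails for $w$. If $e_w(V^s)\in F$ then $F$ also contains
\[e_w(V^s)\cap(\Omega\setminus[ws])=(\Omega\setminus[w])\cup\bigcup\{e_w(V^t):t\text{ is a child of }s\}.\]
As $\Omega\setminus[w]\notin F$, we have $e_w(V^t)\in F$ for some child $t$ of $s$. When $s$ is the root we have $e_w(V^s)=\Omega\in F$, so repeating this step produces an infinite branch. This contradiction proves the claim.

The hypothesis of the claim holds for the empty word, since $\emptyset\notin F$. So there is $z\in\Omega$ such that $\Omega\setminus[w]\notin F$ for every finite initial segment $w$ of $z$. The union of these sets is the dense set $\Omega\setminus\{z\}$. Every member of $L(T)$ is closed, so their join in $L(T)$ is $\Omega$, which is in $F$. This contradicts the assumption that $F$ is completely prime.
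\end{proof}

Next we convert a lattice into a meet-semilattice in which preserving infinite meets costs nothing. Let $L$ be a countable bounded lattice, and write $L$ as the union of finite sets $\{0,1\}\subseteq D_0\subseteq D_1\subseteq\ldots$, each closed under binary meets. Fix an enumeration $q_0,q_1,\ldots$ of $\Q$ without repetitions, and let $B=\Q+\sqrt2$, a countable dense set of irrationals.

\begin{definition}[$S(L)$]
A \emph{step function} is an order preserving map $f\colon\Q\to L$ such that finitely many points of $B$ cut $\Q$ into convex sets, called \emph{steps}, on each of which $f$ is constant. We say $f$ \emph{has level $n$} if $f(q_k)\in D_{\max(n,k)}$ for all $k$. Let $S(L)$ be the set of pairs $(f,n)$ where $f$ is a step function of level $n$, ordered by
\[(f,n)\leq(g,m)\iff f\leq g\text{ pointwise and }n\geq m.\]
\end{definition}

A step function has finite range, so it has some level, and a function of level $n$ has every larger level too. The functions of level $n$ are closed under pointwise meets. So $S(L)$ is a countable meet-semilattice, with
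\[(f,n)\wedge(g,m)=(f\wedge g,\max(n,m)).\]
The definition is designed so that the functions of a given level take only finitely many values at any one rational, but can take any value on a sufficiently small step. The first property will take care of meets, and the second will take care of joins.

\begin{lemma}\label{L;lift}
If $F$ is a completely prime filter of $L$ and $q\in\Q$, then $G=\{(f,n)\in S(L):f(q)\in F\}$ is a $C$-filter of $S(L)$.
\end{lemma}
\begin{proof}
Clearly $G$ is an up-set. We check both conditions of lemma \ref{L;local}.

Let $(g,n)\notin G$, and suppose $q=q_k$. Let $p$ be the meet of the finite set $F\cap D_{\max(n,k)}$, so $p\in F$. Choose $b\in B$ and $r\in\Q$ with $q<b<r$ such that $q$ and $r$ lie in the same step of $g$. Let $c$ be the step function with value $0$ to the left of $b$ and value $p$ to the right, and choose $l\geq n$ such that $c$ has level $l$. If $(f,m)\in G$ and $(f,m)\geq(g,n)$, then $m\leq n$, so $f(q)\in F\cap D_{\max(n,k)}$. Thus $f(q)\geq p$, and so $(c,l)\leq(f,m)$. On the other hand $c(r)=p\in F$ and $g(r)=g(q)\notin F$, so $(c,l)\not\leq(g,n)$. Hence $G$ is complete.

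Now let $(f,n)\in G$. Let $Q$ be the leftmost step of $f$ on which its value is in $F$, and call this value $a$. By lemma \ref{L;local} there is $d<a$ above every $x\leq a$ with $x\notin F$. Choose $k$ with $d\in D_k$. The step $Q$ has no least element, and it either contains $q$ or lies to the left of $q$. So we can choose $b\in B$ with $b<q$ such that
\[Q'=\{r\in Q:r<b\}\]
is non-empty and contains none of $q_0,\ldots,q_{k-1}$. Let $f'$ have value $d$ on $Q'$ and agree with $f$ elsewhere. The values of $f$ to the left of $Q$ are below $a$ and outside $F$, so they are below $d$. Thus $f'$ is a step function, and it has level $n$ by the choice of $Q'$. Clearly $(f',n)<(f,n)$.

Suppose $(g,m)\leq(f,n)$ and $(g,m)\notin G$. For $r\in Q'$ we have $g(r)\leq g(q)\notin F$ and $g(r)\leq a$, so $g(r)\leq d$. Thus $(g,m)\leq(f',n)$. Hence $G$ is completely prime.
\end{proof}

\begin{proposition}\label{P;transfer}
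$S(L)$ is completely representable if and only if $L$ has a join-complete representation.
\end{proposition}
\begin{proof}
Write $\bar x$ for the constant function with value $x$. For each $n$ the set $E_n=\{(f,m)\in S(L):m\leq n\}$ is the principal up-set of $(\bar0,n)$, so it is complete. It is also completely prime, because if $(f,m)\in E_n$ then $(f,n+1)$ is strictly below $(f,m)$ and is above every element of $S(L)\setminus E_n$ that lies below $(f,m)$.

Suppose $L$ has a join-complete representation, and let $(f,n)\not\leq(g,m)$. If $n<m$ then $E_n$ contains $(f,n)$ but not $(g,m)$. Otherwise $f(q)\not\leq g(q)$ for some $q$. Some completely prime filter of $L$ then contains $f(q)$ but not $g(q)$, and lemma \ref{L;lift} gives a $C$-filter containing $(f,n)$ but not $(g,m)$. So $S(L)$ is completely representable.

Conversely, suppose $S(L)$ is completely representable, and let $a\not\leq b$ in $L$. Choose $n$ with $a,b\in D_n$, and a $C$-filter $G$ containing $(\bar a,n)$ but not $(\bar b,n)$. Define
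\[F=\{x\in L:(\bar x,m)\in G\text{ for some }m\geq n\}.\]
Then $F$ is closed under binary meets and contains $a$. It does not contain $b$, as $(\bar b,m)\leq(\bar b,n)$ for all $m\geq n$.

Suppose $(\bar x,m)\in G$ with $m\geq n$, and that $x=\bv Y$ in $L$. For each $y\in Y$ choose any $m_y\geq m$ such that $\bar y$ has level $m_y$. Then in $S(L)$ we have
\[(\bar x,m)=\bv\big(\{(\bar0,m)\}\cup\{(\bar y,m_y):y\in Y\}\big),\]
since any upper bound $(g,l)$ for this set has $l\leq m$ and $g\geq\bar x$. As $(\bar0,m)\leq(\bar b,n)\notin G$, we conclude that $(\bar y,m_y)\in G$ for some $y\in Y$. Taking $Y=\{x\}$ shows that $(\bar x,l)\in G$ for all $l\geq m$. Every constant function has all sufficiently large levels, so it follows that $F$ is an up-set. Taking arbitrary $Y$ shows that $F$ is completely prime. So the completely prime filters of $L$ are separating.
\end{proof}

Partial orders on $\omega$ form a Polish space, as a closed subset of $2^{\omega\times\omega}$. A subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic set is its preimage under some Borel map. Such a set is never Borel. The trees with an infinite branch form a complete analytic set \cite[theorem 27.1]{Kec95}. Our convention about sequences of length at most $1$ makes no difference here, as adding them creates no infinite branches.

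\begin{theorem}\label{T;analytic}
Each of the following sets of partial orders on $\omega$ is complete analytic:
\begin{enumerate}
\item the bounded distributive lattices with a join-complete representation,
\item the completely representable meet-semilattices,
\item the completely representable posets.
\end{enumerate}
\end{theorem}
\begin{proof}
By theorem \ref{T;rep} and lemma \ref{L;local}, membership of each set is equivalent to the existence of a sequence of subsets of $\omega$ satisfying an arithmetical condition. So the sets are analytic.

By propositions \ref{P;tree} and \ref{P;transfer}, it remains to see that copies of the countably infinite posets $L(T)$ and $S(L(T))$ with universe $\omega$ can be chosen as Borel functions of $T$. Each member of $L_{n+1}$ has a finite name, consisting of the generators of $R$, the exceptional nodes $s\in R$, and names for the corresponding sets $U_s$. Inclusion between named sets can be tested on finite words, so it is arithmetical in $T$. We fix an enumeration of all possible names, and list $L(T)$ by keeping the first name of each element. We then take $D_n$ to be the closure under binary meets of the bounds and the first $n$ elements. The elements of $S(L(T))$ also have finite names, and both the validity of a name and the order between named elements are arithmetical in $T$, so we can list them in the same way.
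\end{proof}

\begin{corollary}
None of the sets in theorem \ref{T;analytic} is the set of models with universe $\omega$ of a first order theory, or of a sentence of $\sL_{\omega_1\omega}$.
\end{corollary}
\begin{proof}
The models with universe $\omega$ of such a theory or sentence form a Borel set.
\end{proof}

The same holds for join-semilattices and for meet-complete representations, by order duality. In particular the lattices with join-complete representations, and those with meet-complete ones, do not form elementary classes, as was conjectured in \cite{EgrHir12}. In contrast, theorem \ref{T;main} shows that the completely representable lattices on $\omega$ form a $\mathbf{\Pi}^0_3$ set. So for countable lattices it is far easier to tell whether all meets and joins can be preserved together than whether the joins can be.

\section{Uncountable cardinals}\label{S;large}

Theorem \ref{T;main} does not decide which models of $\theta$ of cardinality $2^{\aleph_0}$ or more are completely representable. We now show that no sentence does this, even if conjunctions and blocks of quantifiers of arbitrary length are allowed.

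\begin{theorem}
For every regular uncountable $\kappa$ there are two $\sL_{\infty\kappa}$-equivalent chains of which exactly one is completely representable. So no sentence of $\sL_{\infty\infty}$ defines the class of completely representable lattices.
\end{theorem}
\begin{proof}
Let $P$ be $[0,1]^\kappa$ with the lexicographic order, which is complete and dense. A $C$-filter of $P$ would have a least element, and this would be the join of the elements strictly below it. So $P$ is not completely representable.

Let $Z$ be the set of sequences that are eventually constant with value $\frac12$, and let $P'=P\setminus Z$. Between any two points of $P$ there are points of both $Z$ and $P'$. So for $z\in Z$ the set $\{x\in P':x>z\}$ has no least element, and its complement in $P'$ has no greatest element. These sets are $C$-filters of $P'$ by lemma \ref{L;local}, and they are separating. So $P'$ is completely representable.

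Consider the partial isomorphisms from $P$ to $P'$ of the form $g{\restriction}A$, where $g$ is an automorphism of $P$, $|A|<\kappa$ and $g[A]\subseteq P'$. The empty map is one of them. By the back-and-forth criterion for $\sL_{\infty\kappa}$ (see \cite{Dic75}), it suffices to show that each extends to another whose range, or whose domain, includes any given set $Y$ of fewer than $\kappa$ points.

If $Y\subseteq P'$ is to be included in the range, we add $g^{-1}[Y]$ to $A$. Suppose $Y\subseteq P$ is to be included in the domain. By regularity there is $\xi<\kappa$ such that distinct members of $g[A\cup Y]$ have distinct restrictions to $\xi$. Define $k\colon P\to P$ as follows. If $x$ has the same restriction to $\xi$ as some member of $g[Y]\cap Z$, then $k(x)$ is obtained by squaring all coordinates of $x$ from $\xi$ onwards. Otherwise $k(x)=x$. The sequences with a given restriction to $\xi$ form a convex set, so $k$ is an automorphism. It fixes the members of $g[A\cup Y]\setminus Z$, and it sends the members of $g[Y]\cap Z$ to sequences that are eventually $\frac14$. So $(k\circ g){\restriction}(A\cup Y)$ is the required extension.
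\end{proof}

Finally we consider bounds on the sizes of the meets and joins to be preserved. Following \cite{Egr16}, for cardinals $\alpha,\beta>2$ a poset is \emph{$(\alpha,\beta)$-representable} if it has an embedding into a powerset preserving existing meets of fewer than $\alpha$ elements and existing joins of fewer than $\beta$ elements. The symbol $C$ in either position means that there is no bound. A class is \emph{pseudoelementary} if it consists of the reducts of the models of some first order theory in a larger language. Whether the $(\alpha,\beta)$-representable posets are pseudoelementary when $\alpha$ or $\beta$ is an uncountable cardinal was left open in \cite[figure 2]{Egr17}.

\begin{theorem}
The class of $(\alpha,\beta)$-representable posets is pseudoelementary if and only if each of $\alpha$ and $\beta$ is either at most $\omega$ or equal to $C$.
\end{theorem}
\begin{proof}
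The positive cases are proved in \cite[sections 4 and 5]{Egr16}. For the rest we may assume by duality that $\beta$ is an uncountable cardinal. Let $\kappa\geq\beta$ be regular, and let $K_\kappa$ be the lattice from example \ref{E;K}. Identifying each ordinal with the set of its predecessors, we embed $K_\kappa$ into $\wp(\kappa\cup\{*\})$ by
\[(\xi,0)\mapsto\xi,\qquad(\xi,1)\mapsto\xi\cup\{*\},\qquad\top\mapsto\kappa\cup\{*\}.\]
This preserves all meets, and by regularity it preserves joins of fewer than $\kappa$ elements. So $K_\kappa$ is $(\alpha,\beta)$-representable.

Suppose a theory $\tau$ witnesses that the class is pseudoelementary, and expand $K_\kappa$ to a model $M_0$ of $\tau$. Let $p=(0,1)$, let $\bot=(0,0)$, and for any elementary extension $M$ of $M_0$ let $D(M)=\{x\in M:p\not\leq x\}$. Then $D(M)$ is a chain with join $\top$, and $p\wedge x=\bot$ for all $x\in D(M)$, because these are first order statements that hold in $M_0$.

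By compactness there is an elementary chain $M_0\preceq M_1\preceq\ldots$ with elements $c_n\in D(M_{n+1})$ such that $c_n$ is an upper bound for $D(M_n)$. Its union $M$ is an elementary extension of $M_0$, and so is a model of $\tau$. The underlying poset of $M$ therefore has an $(\alpha,\beta)$-representation $h$. The elements $c_n$ are cofinal in $D(M)$, so $\top=\bv_{n<\omega}c_n$. Since $h$ preserves binary meets and countable joins,
\[h(p)=h(p)\cap\bigcup_{n<\omega}h(c_n)=\bigcup_{n<\omega}h(p\wedge c_n)=h(\bot).\]
This is impossible, as $h$ is an embedding.
\end{proof}

The structures in this proof are bounded distributive lattices, so the negative cases hold for these as well.

\end{document}
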